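\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst,cite,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\allowdisplaybreaks

\title{On the Cauchy problem for the compressible Navier--Stokes--Korteweg
system: A short proof of global strong solvability with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Navier--Stokes--Korteweg system, which goes back to Korteweg and to Dunn
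and Serrin, has recently been found to possess global strong solutions with
large data for certain power-law coefficients. In $\R^2$ and $\R^3$, with
viscosity of order $\rho^\alpha$, $\alpha<1$, and positive density at infinity,
this was proved by Huang, Lei and Zhou [arXiv:2604.23652] by means of two
Nash--Moser iterations and a hierarchy of higher-order estimates. We give a
short self-contained proof which needs neither. As in the work of Gu, Huang and
Lei on far-field vacuum, we estimate a joint moment of the effective velocity
and the density gradient. We take its order to be exactly $p=1/(1-\alpha)$.
This moment controls $\|\nabla\log\rho\|_{L^p}$, so Morrey's inequality bounds
the density from above and below at once. One linear Gronwall inequality in
$H^2$ then completes the proof. The argument covers a larger set of parameters,
including cases in which capillarity exceeds viscosity.
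\end{abstract}

\section{Introduction}

We consider a viscous capillary fluid in $\R^N$, $N\in\{2,3\}$, whose density
$\rho$ and velocity $u$ obey the Navier--Stokes--Korteweg equations
\begin{equation}\label{nsk}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma
=\dv\bigl(2\mu(\rho)\mathbb Du\bigr)+\nabla\bigl(\lambda(\rho)\dv u\bigr)
+\dv\mathbb K .
\end{aligned}
\right.
\end{equation}
Here $\gamma\ge1$, $\mathbb Du=\frac12(\nabla u+(\nabla u)^\top)$, and the
capillary stress of Korteweg \cite{K} and Dunn and Serrin \cite{DS} is
\begin{equation}\label{K}
\mathbb K=\Bigl(\rho\dv\bigl(\kappa(\rho)\nabla\rho\bigr)
-\frac{\rho\kappa'(\rho)-\kappa(\rho)}2|\nabla\rho|^2\Bigr)I
-\kappa(\rho)\nabla\rho\otimes\nabla\rho .
\end{equation}

The coefficients $\mu=\nu\rho$, $\lambda=0$, $\kappa=\varepsilon^2/\rho$ give
the quantum Navier--Stokes equations. J\"ungel \cite{J} used an effective
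velocity to construct global weak solutions of this model. For
$\varepsilon=\nu$, global strong solutions with large data were obtained by
Huang, Meng and Zhang \cite{HMZ} on the torus and by Huang, Gu and Lei
\cite{HGL} in the whole space.

For other coefficients, Danchin and Desjardins \cite{DD} proved global existence
near a stable equilibrium, and Bresch, Desjardins and Lin \cite{BDL} found the
entropy on which the theory of weak solutions rests. Gu, Huang, Meng and Zhou
\cite{GHMZ} obtained large strong solutions on the torus for the family
\begin{equation}\label{coef}
\mu(\rho)=\nu\rho^\alpha,\qquad
\lambda(\rho)=2\nu(\alpha-1)\rho^\alpha,\qquad
\kappa(\rho)=\varepsilon^2\alpha^2\rho^{2\alpha-3},\qquad \nu,\varepsilon>0,
\end{equation}
in a range of parameters with $\alpha<1$ and $\varepsilon\le\nu$. Huang, Lei and
Zhou \cite{HLZ} proved the corresponding theorem in $\R^N$ with positive density
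at infinity. Later, Huang and Meng \cite{HM} enlarged the range of $\gamma$ on
the torus and determined the large-time behavior. In these three papers the
density is bounded by two Nash--Moser iterations, one for $\rho$ and one for
$\rho^{-1}$. Most recently, Gu, Huang and Lei \cite{GHL} treated densities that
decay algebraically at infinity, using a joint moment of the effective velocity
and the density gradient. Their method is the closest to ours, and
Remark~\ref{rem:credit} says what we take from it.

Our purpose is a short proof of the theorem of \cite{HLZ}. We assume
\eqref{coef} and impose
\begin{equation}\label{ic}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad
(\rho,u)(x,t)\to(1,0)\quad\text{as }|x|\to\infty,
\end{equation}
with
\begin{equation}\label{data}
0<\underline{\rho_0}\le\rho_0\le\overline{\rho_0},\qquad
\rho_0-1\in H^3(\R^N),\qquad u_0\in H^2(\R^N).
\end{equation}

\begin{assumption}[Parameter conditions]\label{ass}
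Either
\[
N=2,\quad \tfrac12<\alpha<1,\quad \gamma\ge1,
\qquad\text{or}\qquad
N=3,\quad \tfrac9{13}<\alpha<1,\quad 1\le\gamma\le6\alpha-3 .
\]
Moreover, with $\eta:=1-\alpha$,
\begin{equation}\label{delta}
\Bigl|1-\frac{\varepsilon^2}{\nu^2}\Bigr|\le\delta^2,
\qquad\text{where}\quad
\delta:=\frac{2\sqrt{\alpha\eta}-N\eta}{1-N\eta}.
\end{equation}
\end{assumption}

\begin{theorem}\label{thm}
Under Assumption \ref{ass}, problem \eqref{nsk}--\eqref{data} has a unique
global strong solution. For every finite $T>0$ it satisfies
\begin{equation}\label{bounds}
C(T)^{-1}\le\rho\le C(T)\qquad\text{on }\R^N\times[0,T]
\end{equation}
and
\begin{equation}\label{class}
\left\{
\begin{aligned}
\rho-1&\in C([0,T];H^3)\cap L^2(0,T;H^4),&
\rho_t&\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
u&\in C([0,T];H^2)\cap L^2(0,T;H^3),&
u_t&\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{aligned}
\right.
\end{equation}
The constant $C(T)$ is determined by $T$, the parameters, and the bounds and
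norms in \eqref{data}.
\end{theorem}

The hypotheses of \cite{HLZ} involve the positive root $\beta_N^+(\alpha)$ of
\begin{equation}\label{root}
\alpha(1-\sqrt N\eta)^2\beta^2+2\eta(N\alpha^2+\sqrt N\alpha+1-N)\beta
+\eta(2N-2-N\alpha-N\alpha^2)=0 .
\end{equation}
They imply Assumption \ref{ass}, so we recover \cite[Theorem 1.1]{HLZ} in full.

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{thm} holds if $0<\varepsilon\le\nu$,
$\sqrt{1-\varepsilon^2/\nu^2}<\beta_N^+(\alpha)$, and either
\[
N=2,\quad \frac{\sqrt5-1}2<\alpha<1,\quad \gamma\ge1,
\]
or
\[
N=3,\quad \frac{9\sqrt3-4\sqrt2}{9\sqrt3-2\sqrt2}<\alpha<1,\quad
1\le\gamma<\frac{15\alpha-7}3 .
\]
\end{corollary}

\begin{remark}\label{rem:credit}
Three ideas used below are in \cite{GHL}. The first is to estimate the effective
velocity and a multiple of $\rho^{-1}\nabla\rho^\alpha$ in a single weighted
$L^p$ norm. The second is to control the pressure by the time integral of
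$\|\rho\|_{L^\infty}^{\gamma-\alpha}$, which leads to the condition
$\gamma\le6\alpha-3$. The third is to bound the density from above by Morrey's
inequality. The theorem of \cite{GHL} concerns a different class of data and does
not contain that of \cite{HLZ}. Its proof takes $p>2/\eta-N$, establishes a sharp
criterion for dissipation, and goes on to a comparison of $\rho$ with $\rho_0$ and
to local regularity estimates, partly because of the vacuum at infinity.

We take instead the smaller exponent $p=1/\eta$. The lower bound for the density
then needs no argument of its own, and a bound on the norm of one constant matrix
replaces the sharp criterion. We also reduce the higher-order theory to one
inequality, which gives local existence as well. No result on \eqref{nsk} from
the literature is assumed.
\end{remark}

\begin{remark}
For $N=2$, Theorem \ref{thm} allows every $\alpha<1$ for which
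$2\mu+N\lambda>0$. In both dimensions \eqref{delta} allows some
$\varepsilon>\nu$, a regime raised as a question in \cite{GHMZ} and not treated
in \cite{HLZ,HM,GHL}. We do not claim that Assumption \ref{ass} is optimal.
\end{remark}

Section \ref{sec:2} rewrites the system and outlines the argument.
Section \ref{sec:3} contains the a priori estimates. In Section \ref{sec:4} we
construct the local solution and prove Theorem \ref{thm} and
Corollary \ref{cor}.

\section{Notations, Reformulation, and Outline of the Proof}\label{sec:2}

\subsection{Notations}

Spatial integrals and norms are taken over $\R^N$. We write
$(\nabla f)_{ij}=\partial_jf_i$ and $D_t=\partial_t+u\cdot\nabla$, and we take
the divergence of a matrix row by row. Matrices carry the inner product
$X:Y=\sum X_{ij}Y_{ij}$ and its norm $|X|$. A \emph{strong solution} on $[0,T]$ is
a solution in the class \eqref{class} with $\inf\rho>0$. We fix
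\[
p:=\frac1\eta,\qquad r:=2\sqrt{\alpha\eta}.
\]
In both dimensions the condition on $\alpha$ in Assumption \ref{ass} reads
$0<N^2\eta<4\alpha$. It gives $N\eta<r<1$, and therefore
\begin{equation}\label{par}
p>N,\qquad 0<\delta\le N\eta+(1-N\eta)\delta=r<1 .
\end{equation}

\subsection{Reformulation}

The identities in this subsection are known; see \cite{BCNV} for \eqref{bohm},
and \cite{J,BDZ,BGL} for the change of unknowns. We derive them for completeness.
Put
\[
a:=\rho^{-\eta},\qquad
w:=\frac{\nabla\rho^\alpha}{\rho}=\alpha\rho^{\alpha-2}\nabla\rho
=-\frac\alpha\eta\nabla a,\qquad
\cS B:=B-\eta(\operatorname{tr}B)I\quad(B\in\R^{N\times N}).
\]
The continuity equation gives
$(\rho^\alpha)_t+\dv(\rho^\alpha u)=\eta\rho^\alpha\dv u$. The gradient of this
identity is
\begin{equation}\label{w}
\rho D_tw=-\dv\bigl(\rho^\alpha\cS(\nabla u)^\top\bigr).
\end{equation}
Next, $g:=\rho^\alpha w$ is a gradient, and
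$\rho^\alpha\nabla w=\nabla g-\rho w\otimes w$. By \eqref{coef} we have
$\rho\kappa\nabla\rho=\varepsilon^2\alpha g$, $(\rho\kappa)'=-2\eta\kappa$ and
$\kappa\nabla\rho\otimes\nabla\rho=\varepsilon^2\rho w\otimes w$. Hence
\[
\varepsilon^{-2}\mathbb K=(\alpha\dv g+\eta\rho|w|^2)I-\rho w\otimes w
=\rho^\alpha\cS\nabla w+\bigl[(\dv g)I-\nabla g\bigr].
\]
The term in square brackets is divergence free, so
\begin{equation}\label{bohm}
\dv\mathbb K=\varepsilon^2\dv(\rho^\alpha\cS\nabla w).
\end{equation}
The momentum equation thus becomes
\begin{equation}\label{u}
\rho D_tu+\nabla\rho^\gamma
=\dv\Bigl(\rho^\alpha\cS\bigl(\nu\nabla u+\nu(\nabla u)^\top
+\varepsilon^2\nabla w\bigr)\Bigr).
\end{equation}

Our unknown is the $\R^{2N}$-valued field
\[
U=(v,z),\qquad v:=u+\nu w,\qquad z:=\nu\delta w .
\]
Note that $u$, $w$ and $\nabla a$ are linear functions of $U$ with constant
coefficients. Let $b:=(1-\varepsilon^2/\nu^2)/\delta$, so that $|b|\le\delta$.
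Writing a $2N\times N$ matrix as a pair of square blocks, define
\[
\cA(X_1,X_2):=\bigl(\cS(X_1-bX_2),\ \cS(X_2-\delta X_1^\top)\bigr).
\]
Since $\nabla w$ is symmetric,
\[
\nu\nabla u+\varepsilon^2\nabla w=\nu(\nabla v-b\nabla z),\qquad
-\nu\delta(\nabla u)^\top=\nu\bigl(\nabla z-\delta(\nabla v)^\top\bigr).
\]
Adding $\nu$ times \eqref{w} to \eqref{u}, and multiplying \eqref{w} by
$\nu\delta$, we therefore obtain
\begin{equation}\label{U}
\rho D_tU=\nu\dv(\rho^\alpha\cA\nabla U)-(\nabla\rho^\gamma,0).
\end{equation}
These steps are reversible. After division by $\rho$, system \eqref{nsk} is thus
equivalent to
\begin{equation}\label{aU}
\left\{
\begin{aligned}
a_t&=\eta a\dv u-u\cdot\nabla a,\\
U_t&=\nu\dv(a\cA\nabla U)+F,
\end{aligned}
\right.
\qquad\text{with}\quad z=-\frac{\nu\delta\alpha}{\eta}\nabla a,
\end{equation}
where $\rho=a^{-1/\eta}$ and
\begin{equation}\label{F}
F:=-u\cdot\nabla U+\frac\nu\alpha(\cA\nabla U)w
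-\frac\gamma\alpha\rho^{\gamma-\alpha}(w,0).
\end{equation}
By the usual product and composition rules in Sobolev spaces, a strong solution
satisfies
\begin{equation}\label{Uclass}
a-1\in C([0,T];L^2),\qquad U\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad
U_t\in L^2(0,T;H^1).
\end{equation}
In the same way, \eqref{data} bounds $U_0:=U|_{t=0}$ in $H^2$.

\subsection{Outline of the Proof}

\begin{itemize}
\item \textbf{Dissipation.} The map $\cA$ is within distance $r$ of the identity.
This allows us to test \eqref{U} with both $U$ and $|U|^{p-2}U$.
\item \textbf{Pressure.} The first test bounds
$\int_0^T\|\rho\|_{L^\infty}^{\gamma-\alpha}\,dt$, which is the Gronwall factor
in the second.
\item \textbf{Bounds for the density.} The second test bounds
$\int\rho|U|^p\,dx$. Since $\rho|w|^p=\alpha^p|\nabla\log\rho|^p$ and $p>N$, it
follows that $\log\rho$ is bounded.
\item \textbf{Global existence.} The equation for $U$ is now uniformly parabolic,
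with a nonlinearity of size $|U||\nabla U|$. As in Serrin's criterion for the
incompressible Navier--Stokes equations \cite{S}, a bound in $L^\infty(0,T;L^p)$
with $p>N$ rules out blow-up.
\end{itemize}

\section{A priori estimates}\label{sec:3}

\subsection{Preliminaries}

In this section Assumption \ref{ass} holds and $(\rho,u)$ is a strong solution on
$[0,T]$. The regularity \eqref{Uclass} justifies the computations. Constants
$c,C>0$ depend only on the parameters and on the bounds and norms in
\eqref{data}. A constant $C_T$ may also depend on $T$; it is finite and
nondecreasing for $0<T<\infty$.

The first lemma is an elementary case of $L^p$-dissipativity for systems (see
\cite{CM,DLP}). Its second part is essentially the Kantorovich inequality.

\begin{lemma}\label{lem:A}
For every $X\in\R^{2N\times N}$,
\begin{equation}\label{coer}
|\cA X-X|\le r|X|,\qquad\text{and hence}\qquad \cA X:X\ge(1-r)|X|^2 .
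\end{equation}
Moreover,
\begin{equation}\label{pdiss}
\cA\nabla U:\nabla\bigl(|U|^{p-2}U\bigr)\ge0\qquad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
Pairs of traceless matrices and pairs of multiples of $I$ form two orthogonal
complementary subspaces. The map
$\mathcal B(X_1,X_2):=(bX_2,\delta X_1^\top)$ preserves both and has norm at most
$\delta$. On the first subspace $\cA X-X=-\mathcal BX$. On the second,
$\cA X-X=-N\eta X-(1-N\eta)\mathcal BX$. So \eqref{coer} follows from
\eqref{par}.

Where $U=0$, the left side of \eqref{pdiss} vanishes because $p>2$. Elsewhere let
$e=U/|U|$, and split $X=\nabla U$ into the orthogonal parts $X'=(e\otimes e)X$ and
$X''=X-X'$. As $p-1=\alpha/\eta$, we have $\nabla(|U|^{p-2}U)=|U|^{p-2}Y$ with
$Y=\frac\alpha\eta X'+X''$. Using $\alpha+\eta=1$, we find
\[
X:Y=\frac\alpha\eta|X'|^2+|X''|^2=\alpha|X|^2+\eta|Y|^2\ge r|X||Y| .
\]
By \eqref{coer}, $\cA X:Y\ge X:Y-r|X||Y|\ge0$.
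\end{proof}

\begin{lemma}\label{lem:M}
Let $N<q<\infty$ and $k>0$. If $f\in C^1(\R^N)$, $\nabla f\in L^q$, and
$E=\{|f|>k\}$ has finite measure, then
\[
\|f\|_{L^\infty}\le k+C(N,q)\,|E|^{\frac1N-\frac1q}\|\nabla f\|_{L^q}.
\]
\end{lemma}

\begin{proof}
For $x\in E$, the ball with center $x$ and volume $2|E|$ contains a point
$y\notin E$. Apply Morrey's inequality
$|f(x)-f(y)|\le C|x-y|^{1-N/q}\|\nabla f\|_{L^q}$.
\end{proof}

For $q\in\{2,p\}$, testing \eqref{U} with $|U|^{q-2}U$ and using the continuity
equation gives
\begin{equation}\label{test}
\frac1q\frac d{dt}\int\rho|U|^q\,dx
+\nu\int\rho^\alpha\cA\nabla U:\nabla\bigl(|U|^{q-2}U\bigr)\,dx
=-\int|U|^{q-2}\,v\cdot\nabla\rho^\gamma\,dx .
\end{equation}
The case $q=2$ yields a two-velocity entropy of the kind introduced in
\cite{BDZ}. Set
\[
\Pi(\rho):=\gamma\int_1^\rho(\rho-s)s^{\gamma-2}\,ds\ge0,\qquad
\cD(t):=\int\rho^\alpha|\nabla U|^2\,dx .
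\]
Restricting the first integral to $[\rho/2,\rho]$ when $\rho\ge2$, and noting that
$\Pi$ decreases on $(0,1]$, we get
\begin{equation}\label{Pi}
\Pi(\rho)\ge c\rho^\gamma\quad\text{for }\rho\ge2,\qquad
\Pi(\rho)\ge c\quad\text{for }\rho\le\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:E}
We have
\begin{equation}\label{energy}
\sup_{0\le t\le T}\int\bigl(\rho|U|^2+\Pi(\rho)\bigr)\,dx
+\int_0^T\cD(t)\,dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Since $\Pi'(1)=0$ and $\rho\Pi''(\rho)=\gamma\rho^{\gamma-1}$, the continuity
equation gives $\frac d{dt}\int\Pi(\rho)\,dx=\int u\cdot\nabla\rho^\gamma\,dx$.
Also $v=u+\nu w$ and $w\cdot\nabla\rho^\gamma\ge0$. Hence \eqref{test} with $q=2$
and \eqref{coer} imply
\[
\frac d{dt}\int\Bigl(\frac12\rho|U|^2+\Pi(\rho)\Bigr)dx+\nu(1-r)\cD\le0 .
\]
Integrate in time, and use $\Pi(\rho_0)\le C(\rho_0-1)^2$.
\end{proof}

\subsection{Time-integrated upper bound for the density}

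The upper restriction on $\gamma$ is used only in the next proposition. The
exponent $5\alpha-3$ in its proof is the one found in \cite{GHL}, and
\eqref{quartic} is a form of the gradient estimate in
\cite[Proposition 3.4]{HLZ}.

\begin{proposition}\label{prop:M}
The function $M(t):=\|\rho(t)\|_{L^\infty}$ satisfies
\begin{equation}\label{Mint}
\int_0^TM(t)^{\gamma-\alpha}\,dt\le C(1+T).
\end{equation}
\end{proposition}

\begin{proof}
Since $\rho^{2-\alpha}w=\alpha\nabla\rho$, integration by parts and the
Cauchy--Schwarz inequality give
\[
\int\rho^{2-\alpha}|w|^4\,dx=-\alpha\int\rho\dv\bigl(|w|^2w\bigr)\,dx
\le C\Bigl(\int\rho^{2-\alpha}|w|^4\,dx\Bigr)^{1/2}\cD^{1/2}.
\]
Therefore
\begin{equation}\label{quartic}
\alpha^4\int\rho^{3\alpha-6}|\nabla\rho|^4\,dx
=\int\rho^{2-\alpha}|w|^4\,dx\le C\cD ,
\end{equation}
and in particular $\|\nabla\rho\|_{L^4}^4\le CM^{6-3\alpha}\cD$.

Fix a time at which $M\ge4$, and let $E=\{\rho>M/2\}$. Lemma \ref{lem:M} with
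$f=\rho$, $k=M/2$ and $q=4$ yields
$M^4\le C|E|^{\frac4N-1}\|\nabla\rho\|_{L^4}^4$. Thus
\begin{equation}\label{ME}
M^{3\alpha-2}\le C|E|^{\frac4N-1}\cD .
\end{equation}

If $N=2$, then $|E|\le CM^{-\gamma}$ by \eqref{Pi} and \eqref{energy}. So
$M^{\gamma+3\alpha-2}\le C\cD$, and $\gamma+3\alpha-2\ge\gamma-\alpha$ because
$\alpha>\frac12$.

If $N=3$, Sobolev's inequality and \eqref{energy} give
\[
\|\rho^{\alpha-\frac12}-1\|_{L^6}\le C\|\nabla\rho^{\alpha-\frac12}\|_{L^2}
\le C\|\sqrt\rho\,w\|_{L^2}\le C .
\]
On $E$ we have $\rho^{\alpha-\frac12}-1\ge cM^{\alpha-\frac12}$, so
$|E|^{1/3}\le CM^{1-2\alpha}$. Then \eqref{ME} gives $M^{5\alpha-3}\le C\cD$, and
$5\alpha-3\ge\gamma-\alpha$ by Assumption \ref{ass}.

In both cases $M^{\gamma-\alpha}\le C(1+\cD)$ at all times, and \eqref{Mint}
follows from \eqref{energy}.
\end{proof}

\subsection{Upper and positive lower bounds for the density}

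\begin{proposition}\label{prop:rho}
We have
\begin{equation}\label{logrho}
\sup_{0\le t\le T}\bigl(\|\log\rho(t)\|_{L^\infty}+\|U(t)\|_{L^p}\bigr)\le C_T .
\end{equation}
\end{proposition}

\begin{proof}
Take $q=p$ in \eqref{test}. By \eqref{pdiss}, the identity
$\nabla\rho^\gamma=\frac\gamma\alpha\rho^{\gamma-\alpha}\rho w$ and the inequality
$\gamma>\alpha$,
\[
\frac d{dt}\int\rho|U|^p\,dx\le CM^{\gamma-\alpha}\int\rho|U|^p\,dx .
\]
Since $U_0\in H^2\hookrightarrow L^p$, Gronwall's inequality and \eqref{Mint} give
$\int\rho|U|^p\,dx\le C_T$. Now $w=\alpha\rho^{-1/p}\nabla\log\rho$ by the choice
of $p$, and so
\[
\alpha^p\int|\nabla\log\rho|^p\,dx=\int\rho|w|^p\,dx\le C_T .
\]
By \eqref{Pi} and \eqref{energy}, the set $\{|\log\rho|>\log2\}$ has measure at
most $C$. As $p>N$, Lemma~\ref{lem:M} gives $\|\log\rho\|_{L^\infty}\le C_T$. The
weight $\rho$ can then be removed from $\int\rho|U|^p\,dx$.
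\end{proof}

\subsection{Higher-order estimates}

\begin{proposition}\label{prop:H2}
Let $\theta=N/p\in(0,1)$ and suppose that $\Lambda^{-1}\le a\le\Lambda$. Then
\begin{equation}\label{H2}
\frac d{dt}\|U\|_{H^2}^2+c_\Lambda\|U\|_{H^3}^2
\le C_\Lambda\Bigl(1+\|U\|_{L^p}^{\frac2{1-\theta}}\Bigr)\|U\|_{H^2}^2 ,
\end{equation}
where $c_\Lambda,C_\Lambda>0$ depend only on $\Lambda$ and the parameters.
\end{proposition}

\begin{proof}
For a multi-index $k$ with $|k|\le2$, let
$R_k=\partial^k(a\cA\nabla U)-a\cA\nabla\partial^kU$. Recall that $u$, $w$ and
$\nabla a$ are linear in $U$. Hence \eqref{F} and the Leibniz rule give
\begin{equation}\label{G}
|F|+|\nabla F|+|R_k|\le C_\Lambda G,\qquad
G:=|U|+|\nabla U|+|\nabla U|^2+|U|\sum_{j=0}^2|\nabla^jU| .
\end{equation}
Apply $\partial^k$ to the second equation of \eqref{aU}, pair with $\partial^kU$,
and sum over $|k|\le2$. When $|k|=2$, move one derivative from $\partial^kF$ to
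$\partial^kU$. By \eqref{coer} and \eqref{G},
\begin{equation}\label{H2a}
\frac12\frac d{dt}\|U\|_{H^2}^2+\frac{\nu(1-r)}\Lambda\|\nabla U\|_{H^2}^2
\le C_\Lambda\|G\|_{L^2}\|U\|_{H^3}.
\end{equation}
An integration by parts gives
$\int|\nabla U|^4\,dx\le C\int|U||\nabla^2U||\nabla U|^2\,dx$, whence
\[
\|\nabla U\|_{L^4}^2\le C\bigl\||U||\nabla^2U|\bigr\|_{L^2}.
\]
For $0\le j\le2$, the H\"older and Gagliardo--Nirenberg inequalities give
\[
\bigl\||U||\nabla^jU|\bigr\|_{L^2}
\le\|U\|_{L^p}\|\nabla^jU\|_{L^{\frac{2p}{p-2}}}
\le C\|U\|_{L^p}\|\nabla^jU\|_{L^2}^{1-\theta}\|\nabla^{j+1}U\|_{L^2}^\theta .
\]
Consequently
\begin{equation}\label{G2}
\|G\|_{L^2}\le C\|U\|_{H^1}
+C\|U\|_{L^p}\|U\|_{H^2}^{1-\theta}\|U\|_{H^3}^\theta .
\end{equation}
Insert \eqref{G2} in \eqref{H2a}, add $\|U\|_{L^2}^2$ to both sides, and apply
Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:4}

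\subsection{Local existence and uniqueness}

The local solution comes from \eqref{H2} by the classical Friedrichs method (see,
for example, \cite{BCD}). In this subsection the constants depend on the
parameters and on the bounds indicated in each step.

\begin{proposition}\label{prop:loc}
Assume \eqref{data}, and let $2/\Lambda\le a_0:=\rho_0^{-\eta}\le\Lambda/2$ and
$\|U_0\|_{H^2}\le R$. Then there is a strong solution on $[0,T_0]$, where $T_0>0$
depends only on $\Lambda$, $R$ and the parameters. Two strong solutions with the
same data coincide on their common interval of existence.
\end{proposition}

\begin{proof}
\textbf{Step 1: Approximation.}
Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$. We regard $(a,v)$ as the
unknown and define $z$ by the relation in \eqref{aU}. Apply $J_n$ to the right
sides of the equations for $a$ and $v$ in \eqref{aU}, and to the data
$(a_0-1,v_0)$. This gives an ordinary differential equation for $(a-1,v)$ in
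$J_nL^2$. All $H^m$ norms are equivalent on this space, so the vector field is
Lipschitz on bounded sets on which $a$ has a uniform positive lower bound. For
large $n$ we have $\|J_n(a_0-1)-(a_0-1)\|_{L^\infty}\le1/(2\Lambda)$, and we obtain
a local solution $(a_n,v_n)$.

For any smooth $(a,v)$ with $a>0$, the right side of the equation for $z$ in
\eqref{aU} is $-\nu\delta\alpha/\eta$ times the gradient of the right side of the
equation for $a$. Indeed, both expressions equal
$-\nu\delta\nabla(\alpha a\dv u+u\cdot w)$. Since $J_n$ commutes with $\nabla$,
the whole vector $U_n=(v_n,z_n)$ satisfies
\[
\partial_tU_n=J_n\bigl[\nu\dv(a_n\cA\nabla U_n)+F_n\bigr],\qquad J_nU_n=U_n .
\]
As $J_n$ is self-adjoint, the proof of Proposition \ref{prop:H2} applies to $U_n$
without change.

\textbf{Step 2: Uniform bounds.}
As long as $t\le1$ and
\begin{equation}\label{boot}
\Lambda^{-1}\le a_n\le\Lambda,\qquad\|U_n\|_{H^2}\le R+1,
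\end{equation}
inequality \eqref{H2}, and the equations together with \eqref{G} and \eqref{G2},
give
\begin{equation}\label{unif}
\begin{gathered}
\|U_n(t)\|_{H^2}^2+c_\Lambda\int_0^t\|U_n\|_{H^3}^2\,ds\le R^2+Ct,\\
\|\partial_ta_n\|_{H^2}+\|\partial_tU_n\|_{H^1}\le C\bigl(1+\|U_n\|_{H^3}\bigr),
\end{gathered}
\end{equation}
with $C=C(\Lambda,R)$. Hence
$\|a_n(t)-a_n(0)\|_{L^\infty}\le C\|a_n(t)-a_n(0)\|_{H^2}\le C\sqrt t$. By
continuity, the solution exists and satisfies \eqref{boot} and \eqref{unif} up to
a time $T_0=T_0(\Lambda,R)>0$.

\textbf{Step 3: Passage to the limit.}
The sequence $(a_n-1,U_n)$ is bounded in $L^\infty(0,T_0;H^2)$ and in
$C^{1/2}([0,T_0];H^1)$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence
converges in $C([0,T_0];H^{7/4}_{\rm loc})$, and so also locally uniformly. The
terms $a_n\cA\nabla U_n$, $F_n$ and $\eta a_n\dv u_n-u_n\cdot\nabla a_n$ then
converge locally in $L^2$ and are bounded in $L^2$. Since $J_n\varphi\to\varphi$ in
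$H^1$ for every test function $\varphi$, the limit $(a,U)$ solves \eqref{aU} with
the given data.

The limit satisfies \eqref{boot}, $U\in L^2(0,T_0;H^3)$, $U_t\in L^2(0,T_0;H^1)$
and $a_t\in L^2(0,T_0;H^2)$. The embedding
$L^2(0,T_0;H^3)\cap H^1(0,T_0;H^1)\hookrightarrow C([0,T_0];H^2)$ now gives
\eqref{Uclass}. As $u$ and $\nabla a$ are linear in $U$, and $\rho=a^{-1/\eta}$, we
obtain the regularity of $\rho-1$ and $u$ in \eqref{class}. That of $\rho_t$
follows from $\rho_t=-\dv(\rho u)$, and that of $u_t$ from \eqref{Uclass} and
\eqref{aU}. The far-field condition holds because $H^2$ functions vanish at
infinity.

\textbf{Step 4: Uniqueness.}
Let $(\tilde a,\tilde U)=(a_1-a_2,U_1-U_2)$ be the difference of two strong
solutions with the same data. Then
\[
\tilde U_t-\nu\dv(a_1\cA\nabla\tilde U)=\nu\dv(\tilde a\,\cA\nabla U_2)+F_1-F_2 .
\]
Since $a_i$, $a_i^{-1}$ and $U_i$ are bounded, \eqref{aU} and \eqref{F} give
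\[
|\tilde a_t|+|F_1-F_2|\le C|\nabla\tilde U|
+C\bigl(1+|\nabla U_2|\bigr)\bigl(|\tilde a|+|\tilde U|\bigr).
\]
By \eqref{coer} and Young's inequality,
$y=\|\tilde a\|_{L^2}^2+\|\tilde U\|_{L^2}^2$ therefore satisfies
$y'\le C(1+\|\nabla U_2\|_{L^\infty}^2)\,y$. The coefficient is integrable in time
because $U_2\in L^2(0,T;H^3)$. Hence $y=0$.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm}]
Proposition \ref{prop:loc} gives a unique strong solution on a maximal interval
$[0,T^*)$. Suppose that $T^*<\infty$. By Proposition \ref{prop:rho}, the quantities
$\|\log a\|_{L^\infty}$ and $\|U\|_{L^p}$ are bounded on $[0,T^*)$. By \eqref{H2}
and Gronwall's inequality, so is $\|U\|_{H^2}$. Proposition~\ref{prop:loc} can thus
be applied at every time $t<T^*$ with the same $T_0$. Taking $t>T^*-T_0$ extends
the solution beyond $T^*$, which is a contradiction. So $T^*=\infty$, and
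\eqref{bounds} follows from \eqref{logrho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We verify Assumption \ref{ass}. The conditions on $\alpha$ and $\gamma$ hold because
\[
\frac{\sqrt5-1}2>\frac12,\qquad
\frac{9\sqrt3-4\sqrt2}{9\sqrt3-2\sqrt2}>\frac34>\frac9{13},\qquad
\frac{15\alpha-7}3<6\alpha-3\quad\text{for }\alpha>\frac23 .
\]
It remains to show that $\beta:=\beta_N^+(\alpha)$ is at most $\delta$, that is,
\[
\beta+N\eta(1-\beta)\le2\sqrt{\alpha\eta}.
\]
Let $s:=\beta+\sqrt N\eta(1-\beta)$, which is positive because $\sqrt N\eta<1$.
Expanding the square shows that \eqref{root} is the equation
\[
\alpha s^2=2\eta(1-N\eta)(1-\beta).
\]
Hence $\beta<1$ and $s^2\le2\eta(1-N\eta)/\alpha$. For $N=2$ we use
$1-2\eta\le\alpha^2$ to get
\[
\beta+2\eta(1-\beta)\le\sqrt2\,s\le2\sqrt{\eta(1-2\eta)/\alpha}
\le2\sqrt{\alpha\eta}.
\]
For $N=3$ we use $3-\sqrt3<\sqrt2$ and $\sqrt x\le(1+x)/2$ to get
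\[
\beta+3\eta(1-\beta)\le s+\sqrt2\,\eta
\le\sqrt{\frac\eta\alpha}\Bigl(\sqrt{2-6\eta}+\sqrt{2\eta}\Bigr)
\le\sqrt{\frac\eta\alpha}\,(2-2\eta)=2\sqrt{\alpha\eta}.\qedhere
\]
\end{proof}

\end{document}
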